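\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Has}{\mathcal{H}^{\mathrm{as}}}
\newcommand{\Hout}{\mathcal{H}^{\mathrm{out}}}
\newcommand{\Ac}{\mathcal{A}_{\mathrm{c}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
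\newcommand{\bX}{\mathbf{X}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Asymptotic observables and asymptotic completeness at all energies\\ in local relativistic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Araki--Haag detectors in massive Haag--Kastler quantum field theory. Suppose that finitely many detectors respond, uniformly, to all non-vacuum states of energy at most $\Lambda$, where $\Lambda$ is arbitrary. We prove that every such state is asymptotically a configuration of free particles and that all Araki--Haag detectors converge weakly on it. If there are no embedded mass shells, the theory is asymptotically complete up to energy $\Lambda$. The proof uses the conservation of the centre of energy, which we derive from modular theory without assuming Lorentz covariance. In the two-particle region, we remove the assumption of absolutely continuous spectrum from Kruse's convergence theorem, with no detectability assumption.
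\end{abstract}

\noindent Keywords: Haag--Kastler quantum field theory, Araki--Haag detectors, asymptotic completeness, propagation estimates, modular theory

\vspace*{0.1cm}
\noindent Mathematics Subject Classification 2020: 81T05, 81U10, 81U99

\section{Introduction}

A quantum theory is asymptotically complete if each of its states looks like a collection of freely moving particles at late times. For $N$-body Schr\"odinger operators, this is a theorem of Sigal and Soffer \cite{SS}, Graf \cite{Gr} and Derezi\'nski \cite{De}. In relativistic quantum field theory, it is known for integrable models \cite{Le} and at the two- and three-particle level of $P(\phi)_2$ \cite{SZ,CD}.

There are two obstacles to a general result \cite{DG2}. The first is kinematical: the axioms admit generalised free fields and pairs of charged particles, so some further condition is needed. The search for one goes back to Haag and Swieca \cite{HS}. The second is dynamical: for three or more particles, the quantum mechanical proofs depend on a quadratic dispersion relation.

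A closely related open problem is the convergence of the asymptotic observables
\begin{align}
C(h,t)=\int_{\R^s}h\Big(\frac{\bx}{t}\Big)\,C(t,\bx)\diff\bx,\qquad h\in L^\infty(\R^s),
\end{align}
on arbitrary states of bounded energy \cite[Section~VI.1]{Ha}. Here $C$ is a detector, such as $B^*B$ with $B$ almost local and energy-decreasing. Araki and Haag \cite{AH} computed the limit on scattering states. Dybalski and G\'erard proved convergence for products of two detectors with disjoint velocity supports \cite{DG1}, and for products of $n$ detectors with additional phase-space cut-offs \cite{DG2}. For a single detector, the best result that we know is due to Kruse \cite[Theorems~1.1 and~3.4]{Kr}. He proved strong convergence on $E(\Delta)\cH\cap\cH_{\mathrm{ac}}(P)$ if $B^*$ is a creation operator and the energy-momentum transfer of $B$ takes $\Delta$ to the mass shell. This essentially confines $\Delta$ to the two-particle region.

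Our main result has no restriction on the energy or on the spectral type. We fix some notation, to be completed in Section~\ref{sec:HR}. Let $\cH_\Lambda=E(H\le\Lambda)\cH$. Let $E_\mu$ be the projection onto the eigenvalue $\mu$ of the mass operator $M$, and let $\fh=\bigoplus_{\mu>0}E_\mu\cH$ be the space of all one-particle states, embedded ones included. The one-particle sensitivity of a detector is
\begin{align}
C^+(h)=\sum_{\mu>0}E_\mu\,\overline C\,h(\bP/H)E_\mu,\qquad \overline C=\int_{\R^s}C(\bx)\diff\bx .
\end{align}
We say that the theory is \textbf{detectable up to energy $\Lambda$} if there are finitely many almost local operators $B_j$, with compact energy-momentum transfer in $\{q^0<0\}$, such that
\begin{align}\label{eq:D}
\sum_j\int_{\R^s}\|B_j(\bx)\psi\|^2\diff\bx\ge\|\psi\|^2\qquad\text{for all }\psi\in\cH_\Lambda,\ \psi\perp\Omega .
\end{align}
This condition refers to one instant of time. It is in the spirit of Buchholz's ideal detector \cite{Bu86} and of the asymptotic detectability condition in \cite[Corollary~1.2]{Kr}. Unlike the latter, it is uniform in $\psi$.

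\begin{thm}\label{thm:main}
Let $\Lambda<\infty$, and let the theory be detectable up to energy $\Lambda$. Every state in $\cH_\Lambda$ is asymptotically a configuration of free particles from $\fh$, in the sense of Definition~\ref{def:as}. The map $I:\cH_\Lambda\to\Gamma(\fh)$ that assigns this configuration is an isometry and intertwines the translations. For every detector $C\in\mathcal C$, every $h\in L^\infty(\R^s)$ and all $\phi,\psi\in\cH_\Lambda$,
\begin{align}\label{eq:AH}
\lim_{t\to\infty}\scp{\phi}{C(h,t)\psi}=\scp{I\phi}{\diff\Gamma(C^+(h))I\psi}.
\end{align}
\end{thm}

All our results hold equally for $t\to-\infty$.

\begin{cor}\label{cor:AC}
If the theory is detectable up to energy $\Lambda$ and $M$ has no eigenvalue in $[2m,\Lambda]$, then $\cH_\Lambda\subset\Hout\cap\cH^{\mathrm{in}}$.
\end{cor}

In the setting of \cite{Kr}, neither detectability nor a spectral assumption is needed.

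\begin{thm}\label{thm:two}
Let $B^*$ be a creation operator, $C=B^*B$, and $\Delta$ a compact set with $(\Delta-\sigma_\alpha(B^*))\cap\sigma(P)\subset H_m$. For all $\psi\in E(\Delta)\cH$ and $h\in L^\infty(\R^s)$, $C(h,t)\psi$ converges weakly as $t\to\infty$. If $E_\mu\psi=0$ for all $\mu\ge2m$, it converges strongly. If in addition $\psi\perp\Hout$, the limit is $0$.
\end{thm}

Theorem~\ref{thm:two} covers the singular continuous mass spectrum, which was left open in \cite{Kr}. On embedded mass shells, strong convergence can fail (Section~\ref{ssec:sharp}). We do not prove convergence at all energies from the axioms alone, and we have not verified \eqref{eq:D} for $\Lambda>2m$ in an interacting model.

We outline the proof of Theorem~\ref{thm:main}. Condition \eqref{eq:D} represents each state isometrically by a wave function on the phase space of boundedly many lumps of energy. Over a time step $t^{0.9}$, the dynamics connects only those configurations in which every isolated group conserves its energy-momentum and moves its centre of energy with velocity $\bP/H$. We obtain the last law from Borchers' theorem \cite{Bo}. It does the work that Galilean invariance does in quantum mechanics: it yields almost monotone quantities, which are relativistic versions of the propagation observables of Graf and Derezi\'nski.

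The rest follows the pattern of $N$-body theory. If a state splits into two receding parts, we construct a wave operator of Deift--Simon type \cite{DS} and use induction on the energy. If it does not split, its lumps cannot move relative to each other. A time-averaging argument of Ruelle--Amrein--Georgescu--Enss type \cite{AG,En} then shows that its total mass lies in a countable set, so the state belongs to $\mathbb C\Omega\oplus\fh$.

Section~\ref{sec:HR} contains the assumptions and the definition of asymptotic states. In Section~\ref{sec:AH}, we compute the detectors on these states and prove Theorem~\ref{thm:two}. Section~\ref{sec:prop} develops the propagation estimates, and Section~\ref{sec:AC} proves Theorem~\ref{thm:main}. Section~\ref{sec:out} discusses examples and open problems. The modular estimates are in Appendix~\ref{app}.

\section{Haag--Ruelle scattering theory}\label{sec:HR}

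\subsection{Assumptions and notation}

Our assumptions are those of \cite{Kr}. Let $d=1+s\ge2$, and let $O\mapsto\mathcal R(O)$ be an isotonous and local net of von Neumann algebras on $\cH$. It is covariant under $U(x)=\e^{\I P\cdot x}$, where $P=(H,\bP)$ has spectral measure $E$ and $P\cdot x=Hx^0-\bP\cdot\bx$. The vacuum $\Omega$ is cyclic for the net and spans the invariant vectors. With $\omega_\mu(\bp)=(\mu^2+|\bp|^2)^{1/2}$ and $H_m=\{p^0=\omega_m(\bp)\}$, we assume
\[
\{0\}\cup H_m\subset\sigma(P)\subset\{0\}\cup H_m\cup\{p^0\ge\omega_{2m}(\bp)\},\qquad m>0,
\]
and that $\fh_m=E_m\cH$ describes a single spinless particle. We write $\cH=\mathbb C\Omega\oplus\fh\oplus\cH_{\mathrm c}$, so that $\cH_{\mathrm c}$ is the continuous subspace of $M=(H^2-|\bP|^2)^{1/2}$.

Set $A(x)=U(x)AU(x)^*$ and $A(\bx)=A(0,\bx)$. An operator is almost local if its distance from the algebra of the double cone of radius $\rho$ is $O(\rho^{-p})$ for all $p$. For a Schwartz function $f$ with Fourier transform $\chi(q)=\int f(x)\e^{\I q\cdot x}\diff x$, let $A_\chi=\int f(x)A(x)\diff x$. The Arveson spectrum, or energy-momentum transfer, $\sigma_\alpha(A)$ is the support of $\chi\mapsto A_\chi$. The operator $A$ shifts spectral subspaces of $P$ by $\sigma_\alpha(A)$, and $A_\chi\Omega=\chi(P)A\Omega$.

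Let $\Ac$ be the algebra of almost local operators with compact Arveson spectrum. The space $\Ac\Omega$ is dense. Let $\mathcal L$ consist of the $B\in\Ac$ whose Arveson spectrum misses the closed forward light cone $V_+$. The space $\mathcal C$ of \textbf{detectors} is the span of the operators $B'^*AB$ with $B,B'\in\mathcal L$ and $A\in\Ac$. A \textbf{creation operator} is a $B^*\in\Ac$ with $\sigma_\alpha(B^*)\subset V_+$ and $\emptyset\ne\sigma_\alpha(B^*)\cap\sigma(P)\subset H_m$.

We quote four results.
\begin{enumerate}
\item[(Q1)] \emph{Buchholz's bound} \cite{Bu90}, \cite[Lemma~3.4]{DG1}. For $B\in\mathcal L$ and compact $\Delta$, $\int\|B(\bx)E(\Delta)\psi\|^2\diff\bx\le c\|\psi\|^2$. Hence $C(h,t)E(\Delta)$ is bounded uniformly in $t$.
\item[(Q2)] \emph{Cluster theorem} \cite{Fr}. If $[A_1,A_2(t,0)]=0$ for $|t|\le\rho$, then
\[
|\scp{\Omega}{A_1A_2\Omega}-\scp{\Omega}{A_1\Omega}\scp{\Omega}{A_2\Omega}|\le\e^{-m\rho}\|A_1\|\|A_2\|.
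\]
\item[(Q3)] \emph{Haag--Ruelle theorem} \cite[Theorem~2.10]{Kr}. Let $B_i^*$ be creation operators, and let $f_i$ be Schwartz functions whose Fourier transforms have disjoint compact supports. Set $A_{i,t}=\int(\e^{-\I t\omega_m(D)}f_i)(\bx)B_i^*(t,\bx)\diff\bx$, where $D=-\I\nabla$. Then $\phi_i=A_{i,t}\Omega$ does not depend on $t$, and
\[
A_{1,t}\cdots A_{n,t}\Omega\to W^{\mathrm{out}}a^*(\phi_1)\cdots a^*(\phi_n)\Omega_0 .
\]
Here $W^{\mathrm{out}}$ is an isometry from the symmetric Fock space $\Gamma(\fh_m)$, with vacuum $\Omega_0$, onto $\Hout$. It intertwines the translations.
\item[(Q4)] \cite[Lemma~3.5]{Kr}. For compact $\Delta'\subset H_m$, there is a creation operator $B^*$ with $\int\|B(\bx)\phi\|^2\diff\bx=\|\phi\|^2$ on $E(\Delta')\cH$.
\end{enumerate}

\subsection{Localisation and local decay}

Given a large parameter $r$, a quantity is \textbf{negligible} if it is $O(r^{-p})$ for all $p$. Let $\mathcal R_\theta(X,\rho)$ be generated by the algebras of the double cones whose base, at time $\theta$, lies in the $\rho$-neighbourhood of $X\subset\R^s$. An $r$-dependent operator $A$ is \textbf{localised in $X$ at time $\theta$ with margin $\rho_0\ge r^{1/2}$} if $\|A\|$ is polynomially bounded in $r$ and
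\[
\dist(A,\mathcal R_\theta(X,\rho))\le c_p\rho^{-p}\qquad\text{for all $p$ and all }\rho\ge\rho_0 .
\]
Changing $\theta$ by $\sigma$ enlarges $X$ by $|\sigma|$. Locality and (Q2) give the following \textbf{cluster principle}. Suppose that the factors of a product of boundedly many localised operators fall into groups at mutual distance $\rho\ge4\rho_0$. Then, up to errors $O(\rho^{-p})$, different groups commute and the vacuum expectation value factorises over the groups.

The next lemma is proved in Appendix~\ref{app}. Spectral regularity of this kind is traditionally derived from the Jost--Lehmann--Dyson representation; compare \cite{BB}, and \cite{Kr2} for Lorentz-covariant theories.

\begin{lem}\label{lem:dom}
For $A\in\Ac$, there is a finite measure $\varrho$ with compact support in $[m,\infty)$ such that the spectral measure of $(M,\bP)$ in $A\Omega$, restricted to $M\ge m$, is at most $\varrho(\diff\mu)\diff\bp$.
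\end{lem}

\begin{lem}\label{lem:decay}
If $A\in\Ac$ and $\psi\in\cH_{\mathrm c}$, then $\int|\scp{A(t,\bx)\Omega}{\psi}|^2\diff\bx\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dom} and the Cauchy--Schwarz inequality, the measure $\scp{A\Omega}{E(\cdot)\psi}$ has a square-integrable density $u$ with respect to $\varrho(\diff\mu)\diff\bp$. It vanishes at the atoms of $\varrho$. By Plancherel's theorem, the integral is
\[
(2\pi)^s\iint\varrho(\diff\mu)\varrho(\diff\mu')\int\e^{\I t(\omega_{\mu'}(\bp)-\omega_\mu(\bp))}\,\overline{u(\mu',\bp)}\,u(\mu,\bp)\diff\bp .
\]
The diagonal $\mu=\mu'$ does not contribute. For $\mu\ne\mu'$, the phase has non-zero gradient at $\bp\ne0$, so the inner integral tends to $0$ by the Riemann--Lebesgue lemma. Dominated convergence finishes the proof.
\end{proof}

\subsection{Asymptotic states}

A \textbf{packet} with compact velocity set $V\subset\R^s$ and limit $\phi\in\fh$ is a family of operators $A_t$ with the following properties. Their Arveson spectra lie in a fixed compact set. For each $\eps>0$, $A_t$ is localised in $tV$ at time $t$ with margin $\eps t$ (here $r=t$). Finally, $A_t\Omega\to\phi$, and the spectrum of $\bP/H$ in $\phi$ lies in $V$.

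The operators in (Q3) are packets. So are the time-averaged Haag--Ruelle operators $A_{\chi_t}$ (compare \cite{He,Dy}), where $A\in\Ac$ and
\[
\chi_t(q)=f(\bq)\,g\big(t^{1/2}(q^0-\omega_\mu(\bq))\big)\,\e^{\I t(q^0-\omega_\mu(\bq))},\qquad f,g\in C_c^\infty,\quad g(0)=1 .
\]
By non-stationary phase, the velocity set is $\nabla\omega_\mu(\supp f)$, and the limit is $f(\bP)E_\mu A\Omega$. Thus any $\phi\in\fh$ with velocity spectrum in the interior of $V$ is approximated by limits of packets with velocity set $V$.

A \textbf{product} is a family $\Pi_t=A_{1,t}\cdots A_{n,t}\Omega$, $n\ge0$, of packets with disjoint velocity sets. Its \textbf{label} is $\Xi=a^*(\phi_1)\cdots a^*(\phi_n)\Omega_0\in\Gamma(\fh)$. Labels are extended linearly to finite sums of products. Products are \textbf{compatible} if any two of their velocity sets are equal or disjoint.

\begin{lem}\label{lem:prod}
For any two products, $\scp{\Pi_t'}{\Pi_t}\to\scp{\Xi'}{\Xi}$. Finitely many products can be approximated, in the seminorm $\limsup_t\|\cdot\|$, by sums of mutually compatible products with arbitrarily small velocity sets.
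\end{lem}

\begin{proof}
For compatible products, the first claim follows from the cluster principle and $\scp{\Omega}{A_t\Omega}\to0$.

Now fix a fine grid of cubes. Their boundaries are null sets for $\bP/H$ by Lemma~\ref{lem:dom}. Replace each $A_{i,t}$ by a finite sum of packets, with total limit close to $\phi_i$, whose velocity sets are slightly shrunk copies of the cubes meeting $V_i$. The old and new products are compatible if we take disjoint neighbourhoods of the $V_i$ as velocity sets. Hence their distance tends to the distance of their labels. Expanding the sums proves the second claim, and with it the first.
\end{proof}

\begin{defn}\label{def:as}
A vector $\psi$ belongs to $\Has$ if, for every $\eps>0$, there is a finite sum of products $\Pi_t$ with $\limsup_t\|\psi-\Pi_t\|\le\eps$. Its \textbf{asymptotic configuration} $I\psi\in\Gamma(\fh)$ is the limit of the labels as $\eps\to0$.
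\end{defn}

By Lemma~\ref{lem:prod}, $I$ is a well-defined isometry, and $\|\psi-\Pi_t\|\to\|I\psi-\Xi\|$ for every finite sum of products. The space $\Has$ is closed and translation invariant, and $I$ intertwines the translations. Moreover, $\Has$ contains $\fh$ and $\Hout$, and $IW^{\mathrm{out}}=1$.

\section{Araki--Haag detectors}\label{sec:AH}

\subsection{The Araki--Haag formula}

The following proposition is the computation of \cite{AH}, adapted to $\Has$.

\begin{prop}\label{prop:AH}
Formula \eqref{eq:AH} holds for all $\phi,\psi\in\Has$ of bounded energy. If $C=B^*B$ with a creation operator $B^*$, and $\psi\in\Hout$ has bounded energy, then $C(h,t)\psi$ converges strongly.
\end{prop}

\begin{proof}
Let $C=B'^*AB$, and let $\phi\in E_\mu\cH$ have bounded energy. By (Q1), $u_t(\bx)=BU(t,\bx)^*\phi$ lies in $L^2(\R^s;\cH)$, and $u_t=\e^{-\I t\omega_\mu(D)}u_0$. Stationary phase and density give
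\begin{align}\label{eq:KG}
u_t(\bx)=t^{-s/2}\e^{-\I\mu\sqrt{t^2-|\bx|^2}}\,\tilde u(\bx/t)+o(1)\quad\text{in }L^2 .
\end{align}
Up to a fixed phase and a Jacobian, $\tilde u$ is the Fourier transform of $u_0$ as a function of the velocity $\nabla\omega_\mu$. Define $u'_t$ in the same way from $B'$ and $\phi'\in E_{\mu'}\cH$. Then
\[
\scp{\phi'}{C(h,t)\phi}=\int h(\by)\,\e^{\I t(\mu'-\mu)\sqrt{1-|\by|^2}}\scp{\tilde u'(\by)}{A\tilde u(\by)}\diff\by+o(1).
\]
The limit is $0$ for $\mu\ne\mu'$, and $\scp{\phi'}{\overline Ch(\bP/H)\phi}$ for $\mu=\mu'$. This proves \eqref{eq:AH} on $\fh$.

Next, let $\Pi_t,\Pi_t'$ be compatible products. Choose disjoint compact neighbourhoods of their velocity sets, and let $h_i$ be the restriction of $h$ to the one belonging to $A_{i,t}$. Since $C\Omega=0$, locality gives
\begin{align}\label{eq:der}
C(h,t)\Pi_t=\sum_iA_{1,t}\cdots\big(C(h_i,t)A_{i,t}\big)\cdots A_{n,t}\Omega+o(1).
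\end{align}
By the cluster principle and $C^*\Omega=0$, we get $\scp{\Pi_t'}{C(h,t)\Pi_t}\to\scp{\Xi'}{\diff\Gamma(C^+(h))\Xi}$. Translates of compatible products are compatible. By dominated convergence, we may therefore insert $\eta(P)$, $\eta\in C_c^\infty$, on both sides. As $\eta(P)C(h,t)\eta(P)$ is uniformly bounded, Lemma~\ref{lem:prod} yields \eqref{eq:AH}.

Finally, let $B^*$ be a creation operator and $\Theta_1f=\int f(\bx)B^*(\bx)\Omega\diff\bx$. Since $B\fh_m\subset\mathbb C\Omega$, we have
\[
C(h,t)=\Theta_1\e^{\I t\omega_m(D)}h(\cdot/t)\e^{-\I t\omega_m(D)}\Theta_1^*\quad\text{on }\fh_m .
\]
This converges strongly by \eqref{eq:KG}. So if all $\phi_i$ lie in $\fh_m$, the terms in \eqref{eq:der} are products with labels in $\Gamma(\fh_m)$, and they converge. The last claim follows by density and (Q1).
\end{proof}

\subsection{The two-particle region}

We retain Kruse's insertion of a second detector, and replace Mourre theory by Enss' decomposition into incoming and outgoing parts \cite{En}. Let $\mathcal K=\cH_{\mathrm c}\cap(\Hout)^\perp$.

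\begin{prop}\label{prop:two}
Let $B_1^*,B_2^*$ be creation operators and $\psi\in\mathcal K$. Then
\[
f_t(\bx,\by)=\scp{B_1^*(t,\bx)B_2^*(t,\by)\Omega}{\psi}
\]
tends to $0$ in $L^2(\R^{2s})$ as $t\to\infty$.
\end{prop}

\begin{proof}
By (Q1), $\|f_t\|\le c\|\psi\|$. We may thus assume that $\psi=\eta(P)\psi$, where $\eta\in C_c^\infty$ vanishes near the hyperboloid of mass $2m$.

Let $H_0=\omega_m(D_\bx)+\omega_m(D_\by)$. Let $\tilde B=(B_1^*)_\chi$, where $\chi(q)=q^0-\omega_m(\bq)$ near $\sigma_\alpha(B_1^*)$. Then $\tilde B\Omega=0$, so
\[
\I\partial_tf_t=H_0f_t+g_t,\qquad g_t(\bx,\bx+\bu)=\scp{A_\bu(t,\bx)\Omega}{\psi},\qquad A_\bu=[\tilde B,B_2^*(\bu)].
\]
Since $A_\bu^*\Omega=0$, the Schur test gives
\[
\int|g_t(\bx,\bx+\bu)|^2\diff\bx\le\|\psi\|^2\int\|[A_\bu^*,A_\bu(\bx)]\|\diff\bx=O(\jap{\bu}^{-p}).
\]
By Lemma~\ref{lem:decay} and dominated convergence, $\gamma(t)=\|\jap{\bx-\by}^2g_t\|$ is bounded and tends to $0$.

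Duhamel's formula now gives $f_{t+\sigma}-\e^{-\I\sigma H_0}f_t\to0$ for each $\sigma$. Integrating against the Fourier transform of $\eta$, we obtain $f_t-\eta(H_0,D_\bx+D_\by)f_t\to0$. The symbol of this multiplier vanishes near $\bp_1=\bp_2$. It is therefore a finite sum of symbols $\vartheta\in C_c^\infty$, on the support of each of which $e\cdot(\nabla\omega_m(\bp_1)-\nabla\omega_m(\bp_2))>0$ for some unit vector $e$. Let $P_\pm$ be the indicator of $\pm e\cdot(\bx-\by)>0$. By non-stationary phase,
\[
\|P_\mp\e^{\mp\I\sigma H_0}\vartheta(D)\jap{\bx-\by}^{-2}\|\le c\jap{\sigma}^{-2},\qquad\sigma\ge0 .
\]
Duhamel's formula on $[0,t]$ gives
\[
\|P_-\vartheta(D)f_t\|\le o(1)+c\int_0^t\jap{t-\sigma}^{-2}\gamma(\sigma)\diff\sigma\to0 .
\]
By (Q3) and $\psi\perp\Hout$, $\e^{\I TH_0}f_T\to0$ weakly as $T\to\infty$. Hence Duhamel's formula on $[t,\infty)$ gives
\[
\|P_+\vartheta(D)f_t\|\le c\int_t^\infty\jap{\sigma-t}^{-2}\gamma(\sigma)\diff\sigma\to0 .\qedhere
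\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The decomposition $\cH=\Hout\oplus(\fh\ominus\fh_m)\oplus\mathcal K$ reduces $P$. Choose $B_2^*$ by (Q4) for $\Delta'=(\Delta-\sigma_\alpha(B^*))\cap H_m$. Then $\|E(\Delta')\xi\|^2\le\int|\scp{B_2^*(t,\by)\Omega}{\xi}|^2\diff\by$ for all $\xi\in\cH$. Proposition~\ref{prop:two} implies
\[
\int\|E(\Delta')B(t,\bx)\phi\|^2\diff\bx\to0,\qquad\phi\in\mathcal K .
\]
For $\psi\in E(\Delta)\cH$, we have $B(x)\psi=E(\Delta')B(x)\psi$. By (Q1) and the Cauchy--Schwarz inequality, $\scp{\phi}{C(h,t)\psi}\to0$ if $\phi\in\mathcal K$, and $\|C(h,t)\psi\|\to0$ if $\psi\in\mathcal K$. Proposition~\ref{prop:AH} covers the remaining components.
\end{proof}

\section{Propagation in phase space}\label{sec:prop}

In this section and the next, we assume \eqref{eq:D}. Choose $\delta>0$ and a compact set $\mathcal Q\subset\{q^0\ge\delta\}$, symmetric under $\bq\mapsto-\bq$, that contains the $\delta$-neighbourhood of each $\sigma_\alpha(B_j^*)$. Let $N=\lfloor\Lambda/\delta\rfloor$. Fix energies $\Lambda_0<\Lambda_1<\Lambda_2<\Lambda$ with $\Lambda_2\le\Lambda_0+\delta/4$.

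\subsection{Phase-space wave functions}

Let $\varphi$ be a Schwartz function on $\R^d$ with $\|\varphi\|_{L^2}=1$ and Fourier transform supported in the unit ball. For a time $\theta$, a large scale $r$, and $\zeta=(j,\bx,q)$ with $q\in\mathcal Q$, set
\[
b_\zeta^*=(2\pi)^{-d/2}r^{-d/4}\int\varphi(r^{-1/2}y)\,\e^{-\I q\cdot y}B_j^*(y+(\theta,\bx))\diff y .
\]
This operator is localised at $\bx$ at time $\theta$ with margin $r^{0.55}$. Its Arveson spectrum lies within $r^{-1/2}$ of $q$.

A \textbf{configuration} is a list $z=(\zeta_1,\dots,\zeta_n)$ with $0\le n\le N$. We call the $\bx_i$ its points and $\sum_iq_i^0$ its energy. It is \textbf{low} if its energy is at most $\Lambda_2$. The space $Z$ of configurations carries the measure $\diff\zeta_1\cdots\diff\zeta_n/n!$, where $\diff\zeta$ is counting measure times Lebesgue measure. Let $e_z=b^*_{\zeta_1}\cdots b^*_{\zeta_n}\Omega$, and define
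\[
\Sigma^*:\cH_\Lambda\to L^2(Z),\quad(\Sigma^*\psi)(z)=\scp{e_z}{\psi},\qquad S=\Sigma\Sigma^*,\qquad G=\Sigma^*\Sigma .
\]

\begin{lem}\label{lem:frame}
We have $1/N!\le S\le c$, uniformly in $\theta$ and $r$. Hence $L_{\theta,r}=\Sigma^*S^{-1/2}$ is an isometry.
\end{lem}

\begin{proof}
By Plancherel's theorem in $q$, $\int\|b_\zeta\psi\|^2\diff\zeta$ is an average over times $t$ of $\sum_j\int\|B_j(t,\bx)\psi\|^2\diff\bx$. For $\psi\in\cH_\Lambda$, it therefore lies between $\|\psi\|^2-|\scp{\Omega}{\psi}|^2$ and $c\|\psi\|^2$. Iterate these bounds, noting that $b_\zeta\cH_\Lambda\subset\cH_\Lambda$ and that a product of $N+1$ operators $b_\zeta$ vanishes on $\cH_\Lambda$.
\end{proof}

Fix a compact interval in $(0,\infty)$ that contains the spectra of all $S$ and $S\otimes S$. By truncating the binomial series, we obtain a polynomial $\pi$ that approximates $x^{-1/2}$ on this interval up to $r^{-2}$. It has degree $O(\log r)$, and its coefficients are polynomially bounded in $r$. Thus
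\begin{align}\label{eq:poly}
L_{\theta,r}=\pi(G)\Sigma^*+O(r^{-2}).
\end{align}

\subsection{Conservation laws}

\begin{defn}\label{def:adm}
Let $|\sigma|\le2r^{0.9}$. A pair $(z,z')$ is \textbf{admissible} for $(r,\sigma)$ if the entries of $z$ and $z'$ can be jointly partitioned into blocks with the following properties. The points of each block have diameter less than $c_0r^{0.9}$, and
\begin{gather}
\Big|\sum q_i'-\sum q_i\Big|<r^{-0.4},\label{eq:mom}\\
\Big|\sum q_i'^0(\bx_i'-\bX)-\sum q_i^0(\bx_i-\bX)-\sigma\sum\bq_i\Big|<r^{0.7}.\label{eq:coe}
\end{gather}
The sums run over the block, and $\bX$ is one of its points from $z$. We then call $z'$ a \textbf{successor} of $z$.
\end{defn}

By \eqref{eq:mom}, each block contains entries of both configurations. The successors of any set form an open set. The constant $c_0$ depends only on $N$ and is fixed in the next proof.

\begin{prop}\label{prop:step}
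Let $r/2\le r'\le2r$ and $\sigma=\theta'-\theta$ with $|\sigma|\le2r^{0.9}$. On functions supported in low configurations, $L_{\theta',r'}L_{\theta,r}^*$ differs by $O(r^{-2})$ in norm from an operator supported on admissible pairs. The same holds for $\pi(G)$, with $\sigma=0$ and a negligible error.
\end{prop}

\begin{proof}
(i) Let $\dist(z,z')$ be the Hausdorff distance between the sets of points. The configurations within distance $\rho$ of a given one have measure $O(\jap{\rho}^{Ns})$. By the Schur test, a kernel bounded by $c_p(r+\dist(z,z'))^{-p}$ for all $p$ defines an operator of negligible norm. We call such kernels negligible.

(ii) Primes refer to $(\theta',r')$. Let $z$ have energy at most $(\Lambda_2+\Lambda)/2$. Then $e_z\in\cH_\Lambda$, so the kernel of $G_1=\Sigma'^*\Sigma$ at $(z',z)$ is $\scp{e'_{z'}}{e_z}$.

Suppose that $\rho=\dist(z,z')$ exceeds a large multiple of $r^{0.55}+|\sigma|$. Then some points of one configuration are separated from all other points by $\rho/2N$. The corresponding product changes the energy, so its vacuum expectation value is $0$. By the cluster principle, the kernel is $O(\rho^{-p})$.

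In general, join points of $z$ and $z'$ at distance at most $8(r^{0.55}+|\sigma|)$, and call the connected components blocks. Up to a negligible error, the kernel is a product over the blocks of polynomially bounded factors. A factor vanishes unless \eqref{eq:mom} holds with error $O(r^{-1/2})$. After a translation of $(\theta,\bX)$ to the origin, Lemma~\ref{lem:centre} applies in each coordinate direction. It shows that the factor is negligible unless \eqref{eq:coe} holds with error $O(r^{0.6})$.

Thus, up to a negligible kernel, $G_1$ is supported on pairs whose blocks satisfy these sharper laws. The same holds for $G$ and $G'$, with $\sigma=0$ and blocks of diameter $O(r^{0.55})$.

(iii) By \eqref{eq:poly}, $L_{\theta',r'}L_{\theta,r}^*=\pi(G')G_1\pi(G)+O(r^{-2})$. Expand the polynomials, and discard the negligible kernels from right to left. There are $O(\log r)$ bounded factors, so the errors grow only by a power of $r$. The energy changes by $o(1)$ in total, so (ii) applies to each factor.

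What remains is supported on the end points of chains with $O(\log r)$ equal-time links and one link $G_1$. Merge those blocks of consecutive links that share an entry. A merged block has diameter $O(|\sigma|+r^{0.55}\log r)$. Its errors in \eqref{eq:mom} and \eqref{eq:coe} are $O(r^{-1/2}\log r)$ and $O(r^{0.6}\log r)$. The end points are therefore admissible if $c_0$ is large enough. The same argument applies to $\pi(G)$.
\end{proof}

\begin{lem}\label{lem:max}
Let $\psi\in\cH_{\Lambda_0}$ and $\eps>0$. Consider the configurations that have energy at least $\Lambda_1$ or a point with $|\bx_i|>|\theta|+\eps r$. The norm of $L_{\theta,r}\psi$ on this set tends to $0$ as $r\to\infty$, uniformly in $|\theta|\le r$.
\end{lem}

\begin{proof}
By density, we may replace $\psi$ by $A\Omega$, where $A\in\Ac$ has energy transfer below $(\Lambda_0+\Lambda_1)/2$. At time $\theta$, the operator $A$ is localised in the ball of radius $|\theta|$. If $z$ has a point at distance $\rho\ge\eps r/2$ from this ball, the argument in (ii) above gives $\scp{e_z}{A\Omega}=O(\rho^{-p})$. Now apply \eqref{eq:poly} and Proposition~\ref{prop:step}.
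\end{proof}

\subsection{Almost monotone quantities}

Let $r_{k+1}=r_k+r_k^{0.9}$, with $r_0$ large. Then $\sum_{j\ge k}r_j^{-a}=O(r_k^{0.1-a})$ for $a>0.1$. A \textbf{path} is a finite sequence of configurations in which each $(z_k,z_{k+1})$ is admissible for $(r_k,r_k^{0.9})$. For a \textbf{backward path}, we use $(r_k,-r_k^{0.9})$. Reversing all $\bq_i$ turns a backward path into a path. After the index $k$, the total energy-momentum changes by $O(r_k^{-0.3})$, and points move with speed at most $c_0$.

A \textbf{profile} is a smooth convex function $g$ on $\R$ such that $g''$ has compact support. The functions $g'$ and $u(y)=g(y)-yg'(y)$ are then constant near $\pm\infty$. For a unit vector $e$ and $a\in\R$, set
\begin{align}
\Phi_g(r,z)=\sum_i\big(u(y_i)\,q_i^0+g'(y_i)\,e\cdot\bq_i\big),\qquad y_i=\frac{e\cdot\bx_i-a}{r}.
\end{align}

\begin{lem}\label{lem:mono}
Let $\eta=1/(30N^2)$. Along every path,
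\[
\Phi_g(r_l,z_l)\ge\Phi_g(r_k,z_k)-c\,r_k^{-\eta}\qquad\text{for }l\ge k.
\]
The constant is independent of the path, $e$ and $a$. It depends on $g$ only through bounds on $g(0)$, $g'$, $g''$ and $\supp g''$.
\end{lem}

\begin{proof}
Write $\Phi_j=\Phi_g(r_j,z_j)$ and $\sigma_j=r_{j+1}-r_j$. Within a block, $u(y_i)$ and $g'(y_i)$ vary by $O(r_j^{-0.1})$. Hence \eqref{eq:mom} gives
\begin{align}\label{eq:lip}
|\Phi_{j+1}-\Phi_j|\le c\,\sigma_j/r_j .
\end{align}

Let $r=r_k$, and suppose that the path continues beyond the scale $r+r^{1-\eta}$. There are fewer than $N^2$ distances between points of $z_k$. So for some $\lambda=r^{0.9+2n\eta}$ with $1\le n\le N^2$, none of them lies in $(\lambda r^{-\eta},\lambda r^\eta]$. Note that $\lambda\le r^{1-\eta}$. The points form clusters of diameter at most $\lambda r^{-\eta}$ at mutual distance greater than $\lambda r^\eta$. Let $n'$ be the last index with $r_{n'}\le r+\lambda$. Up to this index, points move by $O(\lambda)$, so each cluster evolves as a path of its own. We claim that
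\begin{align}\label{eq:sub}
\sum_{k\le j<n'}\sigma_j(\Phi_j-\Phi_k)\ge-c\,\lambda^2r^{-1-\eta}.
\end{align}

It suffices to treat one cluster. Let $\tilde g\ge0$ be $g$ minus its tangent at one of the initial values $y_i$, and let $\tilde\Phi_j=\Phi_{\tilde g}(r_j,z_j)$. The difference $\Phi_j-\tilde\Phi_j$ is linear in the total energy-momentum of the cluster, so it is constant up to $O(\lambda r^{-1.3})$. If the $|y_i|$ are large, then $\tilde\Phi_j=0$ and \eqref{eq:sub} follows.

Otherwise, consider
\[
F_j=\sum_iq_i^0\,r_j\,\tilde g(y_i)\ge0,
\]
evaluated on $z_j$. For bounded $x/r$, the function $(r,x)\mapsto r\tilde g(x/r)$ has size $O(r)$, gradient $(\tilde g-y\tilde g',\tilde g')$ and Hessian $O(r^{-1})$. A Taylor expansion in each block, together with \eqref{eq:mom} and \eqref{eq:coe}, gives
\[
F_{j+1}-F_j=\sigma_j\tilde\Phi_j+O(r^{0.8}).
\]
There are $O(\lambda r^{-0.9})$ steps, so these errors add up to $O(\lambda r^{-0.1})=O(\lambda^2r^{-1-2\eta})$. By the choice of the tangent, $F_k=O(\lambda^2r^{-1-2\eta})$ and $\tilde\Phi_k=O(\lambda r^{-1-\eta})$. Since $F_{n'}\ge0$, we obtain \eqref{eq:sub}.

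The sum $\sum_{k\le j<n'}\sigma_j(r_j-r)$ is comparable to $\lambda^2$. So \eqref{eq:sub} provides an index $j>k$ with
\[
\Phi_j\ge\Phi_k-c\,r^{-1-\eta}(r_j-r),\qquad r_j\le r+r^{1-\eta}.
\]
Repeat the argument from $j$, and so on. The losses add up to $O(r_k^{-\eta})$. On the last stretch before $l$, use \eqref{eq:lip}.
\end{proof}

\subsection{Absorbing sets}

Let $L_k=L_{\theta_k,r_k}$, where $\theta_{k+1}-\theta_k=r_k^{0.9}$, and let $\sU_k=L_{k+1}L_k^*$. A sequence of measurable sets $A_k$ of low configurations is \textbf{absorbing} if $A_{k+1}$ contains all successors of $A_k$. We write $1_A$ for multiplication by the indicator of $A$.

\begin{lem}\label{lem:abs}
Let $A_k'\subset A_k$ be absorbing and $D_k=A_k\setminus A_k'$. Uniformly in $l>k$,
\begin{align}
1_{A_l^c}L_lL_k^*1_{A_k}&=O(r_k^{-1}),\label{eq:abs1}\\
1_{D_l}L_lL_k^*1_{D_k}&=1_{D_l}\sU_{l-1}1_{D_{l-1}}\cdots\sU_k1_{D_k}+O(r_k^{-1}).\label{eq:abs2}
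\end{align}
Moreover, $T_k^D=L_k^*1_{D_k}L_k$ converges strongly to an orthogonal projection $T^D$. The same statements hold for backward paths, with $\theta_{k+1}-\theta_k=-r_k^{0.9}$. They also hold for $L_k\otimes L_k$ and sets of pairs, with successors taken in each component.
\end{lem}

\begin{proof}
We have $L_lL_k^*=\sU_{l-1}\cdots\sU_k$, and $1_{A_{j+1}^c}\sU_j1_{A_j}=O(r_j^{-2})$ by Proposition~\ref{prop:step}. Telescoping gives \eqref{eq:abs1}, even with $O(r_k^{-1.9})$. For \eqref{eq:abs2}, insert $1=1_{D_j}+1_{A_j^c}+1_{A_j'}$ successively. The second term contributes $O(r_j^{-2})$. The third contributes $O(r_j^{-1.9})$, by the first estimate for $A'$.

Let $T_k=L_k^*1_{A_k}L_k$. By \eqref{eq:abs1}, $\|T_lT_k-T_k\|=O(r_k^{-1})$. So any two weak limit points satisfy $TT'=T'$. Taking adjoints and exchanging their roles gives $T=T'=T^2$. Since $0\le T_k\le1$, weak convergence to a projection implies strong convergence. The same applies to $A'$, and $T^D$ is the difference of two nested projections. The proofs in the other two cases are identical.
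\end{proof}

\section{Asymptotic completeness}\label{sec:AC}

From now on, $L_k=L_{r_k,r_k}$. We call $\psi\in\cH_{\Lambda_0}$ \textbf{confined} if, for every $\eps>0$,
\[
\|1_{\{\diam z\ge\eps r_k\}}L_k\psi\|\to0\qquad\text{as }k\to\infty,
\]
where $\diam z$ is the diameter of the set of points. Theorem~\ref{thm:main} follows from two propositions.

\begin{prop}\label{prop:split}
If $\cH_{\Lambda_0-\delta/2}\subset\Has$, then every $\psi\in\cH_{\Lambda_0}$ orthogonal to $\Has$ is confined.
\end{prop}

\begin{prop}\label{prop:conf}
If $\psi\in\cH_{\Lambda_0}\cap\cH_{\mathrm c}$ is confined, then $\psi=0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:AC}]
The space $\Has$ reduces $H$ and contains $\mathbb C\Omega\oplus\fh$. So the two propositions show that $\cH_{\Lambda_0-\delta/2}\subset\Has$ implies $\cH_{\Lambda_0}\subset\Has$, for any $\Lambda_0<\Lambda$. Below the energy $m$, there is only the vacuum. By induction, $\cH_{\Lambda_0}\subset\Has$ for all $\Lambda_0<\Lambda$. Since $H$ has no positive eigenvalue by Lemma~\ref{lem:dom}, we get $\cH_\Lambda\subset\Has$. Proposition~\ref{prop:AH} gives \eqref{eq:AH}.

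Under the assumption of the corollary, $I\psi\in\Gamma(\fh_m)$ for $\psi\in\cH_\Lambda$. Since $I$ is injective, $\psi=W^{\mathrm{out}}I\psi$.
\end{proof}

\subsection{States that split}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
(i) \emph{Absorbing sets.} Let $e$ be a coordinate direction and $a=0$. The value $\Phi_g(r,z)$ depends only on the rescaled configuration $\xi=(y_i,q_i)_i$. The $\xi$ with $|y_i|\le c_0+2$ form a compact space $\mathcal X$, on which $\Phi_g$ is continuous. Fix $\xi_0\in\mathcal X$ with at least two different values $y_i$. Choose $y_*$ and $\gamma>0$ such that $\xi_0$ is \emph{split}: it has points on both sides of $y_*$, and none in $[y_*-\gamma,y_*+\gamma]$.

As a function of $g$, $\Phi_g(\xi)$ is the distribution $g\mapsto\sum_i(q_i^0g(y_i)+b_ig'(y_i))$ with certain coefficients $b_i$. Its support is exactly $\{y_i\}$ because $q_i^0>0$. Every test function is a difference of two profiles, and the non-split $\xi$ form a compact set. Hence there are a finite set $\mathcal G$ of profiles and an $\eps>0$ such that $\xi\in\mathcal X$ is split whenever $|\Phi_g(\xi)-\Phi_g(\xi_0)|\le2\eps$ for all $g\in\mathcal G$.

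Let $\mathcal U_k$ be the set of configurations with energy below $\Lambda_1$, with all $|\bx_i|<2r_k$, and with $|\Phi_g(r_k,z)-\Phi_g(\xi_0)|<\eps$ for all $g\in\mathcal G$. Fix a large $k_0$. Let $A_l$ consist of the end points $z_l$ of the paths that start in some $\mathcal U_k$ with $k_0\le k\le l$. Define $A_l'$ in the same way from the starting sets
\[
\{z\in A_k:\Phi_g(r_k,z)>\Phi_g(\xi_0)+2\eps\text{ for some }g\in\mathcal G\}.
\]
Both sequences are open, absorbing and invariant under permutations of the entries. By Lemma~\ref{lem:mono}, $D_l=A_l\setminus A_l'$ contains $\mathcal U_l$ and consists of split configurations. We show in (ii)--(iv) that the range of $T^D$ lies in $\Has$.

(ii) \emph{Factorisation.} Let $z_-$ and $z_+$ be the sublists of $z$ on the two sides of the plane $e\cdot\bx=y_*r_k$. Define
\[
\iota_k:L^2(Z\times Z)\to L^2(Z),\qquad(\iota_kF)(z)=F(z_-,z_+).
\]
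Because of the weights $1/n!$, this is a partial isometry. Its initial space consists of the functions supported on left-right pairs with at most $N$ entries in total.

Let $X$ be one of the operators $G,G_1,G'$ occurring in $\sU_k$. Consider functions $v$ supported on configurations with energy at most $(\Lambda_2+\Lambda)/2$ and no point within $\gamma r_k/2$ of the plane. By the cluster principle and step (ii) of the proof of Proposition~\ref{prop:step}, the kernel $X(z',z)$ equals $X(z_-',z_-)X(z_+',z_+)$ up to a negligible kernel. Hence, with negligible errors,
\[
Xv=\iota(X\otimes X)\iota^*v,\qquad\iota^*Xv=(X\otimes X)\iota^*v .
\]
A chain of $O(\log r_k)$ such operators moves points by $o(r_k)$, so we may iterate these identities. Since $\pi$ also approximates $x^{-1/2}$ on the spectrum of $S\otimes S$, we obtain
\begin{align}
\iota_k^*\pi(G)1_{D_k}&=\pi(G\otimes G)\iota_k^*1_{D_k}+O(r_k^{-2}),\label{eq:fac1}\\
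\sU_k1_{D_k}&=\iota_{k+1}(\sU_k\otimes\sU_k)\iota_k^*1_{D_k}+O(r_k^{-2}).\label{eq:fac2}
\end{align}

(iii) \emph{The wave operator.} Let $\tilde D_k$ be the set of left-right pairs whose concatenation lies in $D_k$. Let $\tilde A_k'$ be the set of all pairs whose concatenation lies in $A_k'$. Concatenations of admissible pairs are admissible, and points of a split configuration cannot cross the plane in one step. So $\tilde A_k'$ and $\tilde A_k'\cup\tilde D_k$ are absorbing for $L_k\otimes L_k$. Set
\[
J_k=(L_k\otimes L_k)^*\iota_k^*1_{D_k}L_k:\cH_\Lambda\to\cH_\Lambda\otimes\cH_\Lambda .
\]
Apply \eqref{eq:abs2} to $\tilde D$, then \eqref{eq:fac2} to each factor, and then \eqref{eq:abs2} to $D$. This gives
\[
J_l^*J_k=T_l^DT_k^D+O(r_k^{-1})\quad(l>k),\qquad J_k^*J_k\le T_k^D .
\]
For $\phi=T^D\phi$, it follows that $\|J_l\phi-J_k\phi\|\to0$. Let $\Psi=\lim J_k\phi$.

By \eqref{eq:poly} and \eqref{eq:fac1}, with $F_k=\pi(G)1_{D_k}L_k\phi$,
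\begin{align}\label{eq:link}
\phi=\lim_k\int F_k(z)\,e_z\diff z,\qquad\Psi=\lim_k\Psi_k,\qquad\Psi_k=\int F_k(z)\,e_{z_-}\otimes e_{z_+}\diff z .
\end{align}
By Proposition~\ref{prop:step}, we may restrict $F_k$ to the successors of $D_k$ for $\sigma=0$. Then $F_k$ is polynomially bounded in $L^1$. It is supported on configurations of energy at most $\Lambda_2+o(1)$ with points on both sides of the plane and none within $\gamma r_k/2$ of it. Each side has energy at least $\delta$. Therefore
\[
\Psi\in\cH_{\Lambda_0-\delta/2}\otimes\cH_{\Lambda_0-\delta/2}\subset\Has\otimes\Has .
\]

(iv) \emph{Recombination.} Let $\eps'>0$. By Lemma~\ref{lem:prod}, $\Psi$ is asymptotically within $\eps'$ of a finite sum of tensors $\Pi^-_t\otimes\Pi^+_t$ of compatible products, with velocity sets of diameter less than $\gamma/8$. Call a term regular if the velocity sets of $\Pi^\pm$ lie in $\{\pm(e\cdot\by-y_*)\ge\gamma/4\}$.

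In any other term, one tensor factor contains a packet that is macroscopically separated from everything in the same tensor factor of $\Psi_k$ and of the regular terms. By the cluster principle and $\scp{\Omega}{A_t\Omega}\to0$, such a term is asymptotically orthogonal to $\Psi_k$ and to the regular terms. So we may drop it.

The difference between $\Psi_k$ and the regular terms at $t=r_k$ is a superposition, of polynomially bounded total weight, of vectors $A_-\Omega\otimes A_+\Omega$. The operators $A_\pm$ are localised on opposite sides of a slab of width $\gamma r_k/2$. By the cluster principle, replacing each such vector by $A_-A_+\Omega$ changes the norm negligibly. In view of \eqref{eq:link}, we obtain a finite sum of products with
\[
\limsup_k\|\phi-\Pi_{r_k}\|\le\eps'.
\]
A packet remains a packet, with the same limit, if we freeze it on each interval $[r_k,r_{k+1})$. By Lemma~\ref{lem:prod}, the estimate therefore holds for $t\to\infty$ as well. Hence $\phi\in\Has$.

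(v) \emph{Conclusion.} If $\psi\perp\Has$, then $T^D\psi=0$, so $\|1_{\mathcal U_k}L_k\psi\|\to0$. For any $\eps'>0$, the $\xi\in\mathcal X$ with $\max y_i-\min y_i\ge\eps'$ form a compact set. It is covered by finitely many of the neighbourhoods of points $\xi_0$ used to define the sets $\mathcal U_k$. Lemma~\ref{lem:max} disposes of the configurations with high energy or with a point $|\bx_i|\ge2r_k$. Applying this to each coordinate direction shows that $\psi$ is confined.
\end{proof}

\subsection{Confined states}

We first show that, in a confined state, separated groups have no relative motion. This holds at every sufficiently large \emph{fixed} scale $R$.

Let $c_1=1+\max_{\mathcal Q}|\bq|/q^0$. For a non-empty configuration, let $\mathbf v=\sum\bq_i/\sum q_i^0$. Let $\mathcal B^\pm(R,\eps)$ be the open set of configurations with energy below $\Lambda_1$ for which there is a plane $e\cdot\bx=a$, at distance greater than $c_1R$ from all points, with
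\begin{align}\label{eq:flux}
\pm\sum_{e\cdot\bx_i>a}e\cdot(\bq_i-\mathbf vq_i^0)>\eps .
\end{align}

\begin{lem}\label{lem:rel}
Let $\psi$ be confined and $\eps>0$. For all sufficiently large $R$ in the sequence $(r_k)$,
\[
\limsup_{t\to\infty}\|1_{\mathcal B^\pm(R,\eps)}L_{t,R}\psi\|\le cR^{-1}\|\psi\| .
\]
\end{lem}

\begin{proof}
Let $R=r_{k_0}$, $z\in\mathcal B^+$ and $v=e\cdot\mathbf v$. Take a fixed profile $g_0$ that equals $\max(y,0)$ for $|y|\ge1$. For small $\eps_1$, set $g(y)=\eps_1g_0((y-v)/\eps_1)$. Then $\Phi_g(R,z)$ is the sum in \eqref{eq:flux}.

Suppose that a path starting at $z$ ends with $\diam z_l\le\eps_2r_l$. Let $Q^0$ and $v'$ be the final values of the energy and of $e\cdot\mathbf v$, and let $y$ be one of the final $y_i$. By convexity,
\[
\Phi_g(r_l,z_l)=Q^0\big(g(y)+g'(y)(v'-y)\big)+O(\eps_2)\le Q^0g(v')+O(\eps_2).
\]
Here $g(v')\le\eps_1+O(R^{-0.3})$. Choose first $\eps_1$ small, then $\eps_2$ small and $R$ large. The bound then contradicts Lemma~\ref{lem:mono}. So all paths from $\mathcal B^+$ end with $\diam z_l>\eps_2r_l$. By reversing the momenta, the same holds for all backward paths from $\mathcal B^-$.

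Apply \eqref{eq:abs1} to the sets of end points, with the times $\theta_k^\pm=t\pm(r_k-R)$. For every $l>k_0$, we get
\[
\|1_{\mathcal B^\pm}L_{t,R}\psi\|\le\|1_{\{z\text{ low},\ \diam z>\eps_2r_l\}}L_{\theta_l^\pm,r_l}\psi\|+cR^{-1}\|\psi\| .
\]
For the upper sign, fix $t$ and let $l\to\infty$. Proposition~\ref{prop:step} compares $L_{\theta_l^+,r_l}$ with $L_l$, and the first term tends to $0$ because $\psi$ is confined. For the lower sign, choose $l$ with $|\theta_l^-|\le r_l^{0.9}$. The first term then tends to $0$ as $t\to\infty$ by Lemma~\ref{lem:max}.
\end{proof}

Let $\beta_1,\dots,\beta_n\in\Ac$, $n\ge1$, have Arveson spectra in $\{q^0>0\}$. For $F\in L^2(\R^{ns})$, set
\[
\Theta_\ell F=\int F(\bX)\,\beta_1(\bX_1)\cdots\beta_n(\bX_n)\Omega\diff\bX,
\]
where the integral is restricted to $|\bX_i-\bX_j|>\ell$ for $i\neq j$. These operators are uniformly bounded by (Q1). Given $\psi$, define the seminorm
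\[
\mathsf m(\Theta)=\limsup_{T\to\infty}\Big(\frac1T\int_0^T\|\Theta^*\e^{-\I tH}\psi\|^2\diff t\Big)^{1/2}.
\]

\begin{lem}\label{lem:rage}
If $\psi\in\cH_{\mathrm c}$ is confined, then $\mathsf m(\Theta_\ell)\to0$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
(i) \emph{A norm bound.} Let $\chi(q_1,\dots,q_n)$ be a finite sum of products $\prod_i\chi_i(q_i)$ of test functions. Define $\Theta_\ell^\chi$ by replacing $\beta_i$ with $(\beta_i)_{\chi_i}$ and summing.

Fix $t$, and consider the kernel of $(\Theta_\ell^\chi)^*\e^{\I tH}\Theta_\ell^\chi$. If $\bX$ and $\bX'$ have Hausdorff distance $\rho>\ell/4$, it is $O(\rho^{-p})$, as in the proof of Proposition~\ref{prop:step}. Otherwise their points are matched in pairs, and the kernel factorises up to $O(\ell^{-p})$. By the Schur test, the operator therefore differs by $o(1)$ from its analogue in which
\[
\prod_i\beta_i(\bX_i)\Omega\quad\text{is replaced by}\quad\prod_ia^*(\beta_i(\bX_i)\Omega)\Omega_0\in\Gamma(\cH).
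\]
Let $\varrho_i$ be the measure of Lemma~\ref{lem:dom} for $\beta_i$. Integration over $t$ shows that, for $\eta\in C_c^\infty(\R)$,
\begin{align}\label{eq:norm}
\limsup_{\ell\to\infty}\|\eta(H)\Theta_\ell^\chi\|^2\le c\sup_{\bp_1,\dots,\bp_n}\int\Big|\eta\Big(\sum_iq_i^0\Big)\chi(q)\Big|^2\prod_i\varrho_i(\diff\mu_i).
\end{align}
Here $q_i=(\omega_{\mu_i}(\bp_i),\bp_i)$, and $c$ depends only on $n$ and $s$.

(ii) \emph{A partition of unity.} Let $\eps>0$. Choose a finite set $\mathcal T\subset[m,\infty)$ that contains all atoms of the $\varrho_i$ of weight greater than $\eps^2$. Since $\psi\in\cH_{\mathrm c}$, the sums of $n$ elements of $\mathcal T$ have an open neighbourhood $O$ with $\|1_O(M)\psi\|\le\eps$.

If all $q_i$ have the same velocity, their masses add. So the compact set $\prod_i\sigma_\alpha(\beta_i)$ is covered by the following three open subsets of $\{q_i^0>0\text{ for all }i\}$:
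\begin{enumerate}
\item some $q_i$ does not lie on a hyperboloid with mass in $\mathcal T$;
\item the velocities $\bq_i/q_i^0$ are not all equal, and $\sum q_i^0<\Lambda_1$;
\item $\sum q_i$ is timelike with mass in $O$, or $\sum q_i^0>\Lambda_0$.
\end{enumerate}
Take a fine partition of unity by non-negative product functions, each supported in one of these sets. Collecting terms, we obtain $\Theta_\ell=\Theta_\ell^{\chi^1}+\Theta_\ell^{\chi^2}+\Theta_\ell^{\chi^3}$ with $0\le\chi^a\le1$.

(iii) \emph{The third term.} The range of $\Theta_\ell^{\chi^3}$ lies in a spectral subspace in which $\psi$ has norm at most $\eps$. By \eqref{eq:norm}, $\limsup_\ell\mathsf m(\Theta_\ell^{\chi^3})\le c\eps$, with $c$ independent of the partition.

(iv) \emph{The first term.} Let $\eta_j$ be a smooth partition of unity on $\R$ with supports in $[(j-1)w,(j+1)w]$. The time average removes the cross terms between $\eta_j(H)\psi$ and $\eta_{j'}(H)\psi$ for $|j-j'|\ge3$. Hence
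\[
\mathsf m(\Theta)^2\le10\|\psi\|^2\max_j\|\eta_j(H)\Theta\|^2,
\]
where only finitely many $j$ matter. In \eqref{eq:norm} for $\chi^1$, some $\mu_i$ lies outside $\mathcal T$. When the other variables are fixed, $\eta_j$ restricts this $\mu_i$ to an interval of length $O(w)$. As $w\to0$, the largest $\varrho_i$-measure of such an interval, with $\mathcal T$ removed, tends to at most $\eps^2$. Thus $\limsup_\ell\mathsf m(\Theta_\ell^{\chi^1})\le c\eps$.

(v) \emph{The second term.} It suffices to treat one product function $\chi$. On its support, $\max_i|\bq_i-\mathbf vq_i^0|\ge2\eps_0$ for some $\eps_0>0$. Let $R$ be large and $\ell\ge R^2$. Use the vectors $e_z$ at time $0$ and scale $R$.

By the cluster principle, the kernel of $\Sigma^*\Theta_\ell^\chi$ is negligible in $R$ unless $z$ consists of $n$ groups, located within $O(R^{0.55})$ of the $\bX_i$, whose energy-momenta $(Q_i)_i$ lie within $O(R^{-1/2})$ of $\supp\chi$. By \eqref{eq:poly} and Proposition~\ref{prop:step}, $L_{0,R}\Theta_\ell^\chi$ has the same support property up to an error $O(R^{-2})$, with the distances replaced by $O(R^{0.9})$ and $O(R^{-0.4})$.

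For such a $z$, some $\mathbf w=\mathbf Q_i-\mathbf vQ_i^0$ has length at least $\eps_0$. There is a unit vector $e$ with $|e\cdot\bu|\ge c_2|\bu|$ for $\bu=\mathbf w$ and for all $\bu=\bX_i-\bX_j$, where $c_2>0$ depends only on $n$ and $s$. The planes $e\cdot\bx=e\cdot\bX_i\pm c_2\ell/2$ are far from all points and enclose exactly the group $i$. The corresponding sums in \eqref{eq:flux} differ by $e\cdot\mathbf w$. Hence $z\in\mathcal B^+(R,c_2\eps_0/4)\cup\mathcal B^-(R,c_2\eps_0/4)$. Now
\[
(\Theta_\ell^\chi)^*\e^{-\I tH}\psi=(L_{0,R}\Theta_\ell^\chi)^*L_{t,R}\psi,
\]
so Lemma~\ref{lem:rel} gives $\mathsf m(\Theta_\ell^\chi)=O(R^{-1})$ for $\ell\ge R^2$. The second term therefore tends to $0$. Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
Iterate \eqref{eq:D} as in Lemma~\ref{lem:frame}. For all $t$, $\|\psi\|^2$ is at most the sum of $\|f_t\|_{L^2}^2$ over the finitely many functions
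\[
f_t(\bx_1,\dots,\bx_n)=\scp{B_{j_1}^*(\bx_1)\cdots B_{j_n}^*(\bx_n)\Omega}{\e^{-\I tH}\psi},\qquad1\le n\le N .
\]
Fix one of them, and let $w_T(Y)=T^{-1}\int_0^T\int_Y|f_t|^2$. We show that $w_T(\R^{ns})\to0$.

Take any sequence $T\to\infty$. Pass to a subsequence along which $w_T(|\bx_i-\bx_j|\le\rho)$ converges for all $i,j$ and all integers $\rho$. The limits are bounded and increasing in $\rho$. Given $\eps>0$, we can thus choose $\rho$ such that, for every integer $\ell>2\rho$, the set where some distance lies in $(\rho,\ell]$ has asymptotic weight at most $\eps$.

Outside this set, the points form clusters of diameter at most $\rho$ at mutual distance greater than $\ell$. There are finitely many partitions into clusters. For each, use as coordinates one point of every cluster and the relative positions within the clusters. The relative positions range over a compact set.

For fixed relative positions, the integral of $|f_t|^2$ over the remaining variables is at most $\|\tilde\Theta_\ell^*\e^{-\I tH}\psi\|^2$. Here $\tilde\Theta_\ell$ is defined like $\Theta_\ell$, with each $\beta_i$ the product of the $B_j^*$ in one cluster, except that factors from different clusters may be interleaved. The factorisation in step (i) of Lemma~\ref{lem:rage} does not depend on the interleaving, so $\|\tilde\Theta_\ell-\Theta_\ell\|\to0$. Thus $\mathsf m(\tilde\Theta_\ell)\to0$.

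Moreover, $\|\tilde\Theta_\ell\|$ is bounded uniformly in $\ell$ and in the relative positions. To see this, apply (Q1) to the first operator of each cluster that acts on $\psi$, and bound the others by their norms. By Fatou's lemma in $T$ and dominated convergence in $\ell$, the asymptotic weight of the clustered set tends to $0$ as $\ell\to\infty$. Hence $\limsup w_T(\R^{ns})\le\eps$ along the subsequence, which proves the claim.
\end{proof}

\section{Applications and outlook}\label{sec:out}

\subsection{Models}

By (Q4), every theory is detectable up to any energy $\Lambda<2m$.

Finitely many free massive scalar fields are detectable at all energies. For each field, take a smeared local field operator $a+a^*$ whose wave function has no zero at energies up to $\Lambda$. On vectors of bounded particle number, $\e^{\I\eps(a+a^*)}$ is a multiple, close to $1$, of $\e^{\I\eps a^*}+\I\eps a+R_\eps a$ with $R_\eps=O(\eps^2)$. Let $\chi\in C_c^\infty(\{q^0<0\})$ equal $1$ on the negative of the mass shell up to energy $\Lambda$, and let $B=(\e^{\I\eps(a+a^*)})_\chi$. The first term drops out because it cannot lower the energy. The second contributes at least a constant times $\eps^2$ times the particle number to \eqref{eq:D}. It dominates the third for small $\eps$.

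The convergence in Theorem~\ref{thm:main} passes to the detectors of any covariant subnet. It therefore also holds for theories with charged Bose particles, provided that they are subtheories of a detectable local net.

\subsection{Failure of strong convergence}\label{ssec:sharp}

In Theorem~\ref{thm:two}, let $h=1$ and $\psi=E_\mu\psi$. Then $C(1,t)\psi=\e^{\I t(H-\omega_\mu(\bP))}\overline C\psi$ has constant norm and weak limit $E_\mu\overline C\psi$. So it converges strongly only if $\overline C\psi\in E_\mu\cH$.

This can fail. Take two free fields of masses $m$ and $\mu=5m/2$. Let $A^*\in\Ac$ belong to the heavy field and have Arveson spectrum close to $(\mu,0)$. Choose it such that the wave function of $\psi=A^*\Omega$ has no zero near $\bp=0$. Let $B_1^*,B_2^*$ be creation operators of the light field with $B_1^*B_2^*\Omega\ne0$ and Arveson spectra sufficiently close to $(m,0)$. Then $B^*=B_1^*+A^*B_2$ and $\psi$ satisfy the assumptions of Theorem~\ref{thm:two}. However, $\overline C\psi$ has the non-zero two-particle component
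\[
\int\scp{A^*(\bx)\Omega}{\psi}\,(B_1^*B_2^*)(\bx)\Omega\diff\bx .
\]

\subsection{Open problems}

Corollary~\ref{cor:AC} reduces asymptotic completeness of a massive model, at any energy, to the inequality \eqref{eq:D} and the absence of embedded mass eigenvalues. Weakly coupled $P(\phi)_2$ is the natural first case in which to try to verify them.

Convergence at all energies without \eqref{eq:D} remains open. Our method would need a phase-space description of lumps that no observable can annihilate. We have also not shown that, in the presence of embedded mass shells, every vector of $\Gamma(\fh)$ with energy at most $\Lambda$ lies in the range of $I$. This is the separate question of the existence of wave operators for embedded particles \cite{He,Dy}.

\appendix
\section{Modular boosts}\label{app}

Let $\cM$ be generated by the local algebras in the wedge $\{x^1>|x^0|\}$, and let $\cM_b=U(b)\cM U(b)^*$. By the Reeh--Schlieder argument and locality, $\Omega$ is cyclic and separating for $\cM$. Write its modular operator as $\e^{-2\pi K}$.

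Borchers' theorem \cite{Bo} concerns a one-parameter group $V(a)$ with positive generator that fixes $\Omega$ and satisfies $V(a)\cM V(a)^*\subset\cM$ for $\pm a\ge0$. It states that $\e^{\I\lambda K}V(a)\e^{-\I\lambda K}=V(\e^{\pm\lambda}a)$. Apply it to the two lightlike directions of the wedge. The transverse translations preserve $\cM$ and $\Omega$, so they commute with $K$. Hence
\[
\e^{\I\lambda K}U(x)\e^{-\I\lambda K}=U(\mathsf b_\lambda x),\qquad\e^{\I\lambda K}\cM_b\,\e^{-\I\lambda K}=\cM_{\mathsf b_\lambda b},
\]
where $\mathsf b_\lambda$ is the boost with rapidity $\lambda$ in the direction $e_1$.

Let $K_b=U(b)KU(b)^*$. For $A\in\cM_b$, we have $\|\e^{-\pi K_b}A\Omega\|=\|A^*\Omega\|$, so
\begin{align}\label{eq:kms}
\|1(K_b\le-w)A\Omega\|\le\e^{-\pi w}\|A\| .
\end{align}
For $A\in\cM_b'$, the same holds with $K_b\ge w$.

\begin{lem}\label{lem:slab}
Let $0<\eta<1$, let $w$ be a large parameter, and let $|a|\le w^2$. Let $A$ have polynomially bounded norm and negligible distance from $\cM_{a-we_1}\cap\cM'_{a+we_1}$. Suppose that the energy-momentum of $A\Omega$ lies within $\rho$ of $Q=O(1)$, where $w^{\eta-1}\le\rho=O(1)$ and $\rho|a|=O(w)$. Then
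\[
1(|K-\kappa|\ge w^{1+\eta})A\Omega\quad\text{is negligible},\qquad\kappa=a^1Q^0-a^0Q^1 .
\]
\end{lem}

\begin{proof}
Let $\phi=A\Omega$, $b=a-2we_1$ and $\kappa_b=b^1Q^0-b^0Q^1=\kappa+O(w)$. We have
\[
\e^{\I\lambda K}=\e^{\I\lambda K_b}U(y_\lambda),\qquad y_\lambda=b-\mathsf b_{-\lambda}b .
\]
Take a Schwartz function $f$ whose Fourier transform is $1$ on the unit ball. Then
\[
U(y_\lambda)\phi=\int\rho^df(\rho(y-y_\lambda))\,\e^{-\I Q\cdot(y-y_\lambda)}U(y)\phi\diff y .
\]
Let $g\in C_c^\infty(\R)$ be even and non-zero, and let $\hat g(u)=\int g(\lambda)\e^{\I\lambda u}\diff\lambda$. For $\xi\in\R$, we obtain
\begin{gather*}
\hat g\big((K-\xi)/w\big)\phi=\int\Gamma_y(K_b+\kappa_b-\xi)\,U(y)\phi\diff y,\\
\Gamma_y(u)=\e^{-\I Q\cdot y}\int\e^{\I\lambda u}\,wg(w\lambda)\,\rho^df(\rho(y-y_\lambda))\,\e^{\I(Q\cdot y_\lambda-\lambda\kappa_b)}\diff\lambda .
\end{gather*}
On the support of $g(w\lambda)$, the functions $\rho y_\lambda$ and $Q\cdot y_\lambda-\lambda\kappa_b=O(|b|\lambda^2)$ are bounded, together with all their derivatives with respect to $w\lambda$. Hence
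\[
|\Gamma_y(u)|\le c_p\,\rho^d\jap{\rho y}^{-p}\jap{u/w}^{-p}.
\]

Now take the norm in $L^2(\diff\xi;\cH)$ over $\xi\le\kappa-w^{1+\eta}$. The region $|y|>w/2$ contributes negligibly because $\rho w\ge w^\eta$. For $|y|\le w/2$, the operator $A(y)$ lies in $\cM_b$ up to a negligible error. By \eqref{eq:kms}, we may then restrict $U(y)\phi$ to $K_b\ge-w$. There the argument of $\Gamma_y$ is at least $\kappa-\xi-O(w)$, so this contribution is negligible too.

On the other hand, $\int_{\xi\le\kappa-w^{1+\eta}}|\hat g((K-\xi)/w)|^2\diff\xi$ is at least a constant times $w\,1(K\le\kappa-w^{1+\eta})$. This proves one half of the claim. For the other half, use $b=a+2we_1$ and $\cM_b'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Let $K_j$ be the operator $K$ for the $j$-th coordinate direction, and let $\phi$ be the component of $A\Omega$ orthogonal to $\Omega$. Lemma~\ref{lem:slab} with $a=Q=0$ shows that $\phi$ lies in the domain of every power of $K_j$. Set
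\[
\varrho(Y)=\sum_{j=1}^s\sum_{n=0}^{s+1}\|1_Y(M)K_j^n\phi\|^2,
\]
and let $\nu$ be the spectral measure of $(M,\bP)$ in $\phi$. The group $\e^{\I\lambda K_j}$ commutes with $M$ and acts on functions of $(\mu,\bp)$ by the flow of $\mathcal D_j=\omega_\mu(\bp)\partial_{p_j}$. Differentiating $\scp{\e^{\I\lambda K_j}\phi}{1_Y(M)F(M,\bP)\e^{\I\lambda K_j}\phi}$ at $\lambda=0$ gives
\[
\Big|\int_{\mu\in Y}\mathcal D_j^nF\diff\nu\Big|\le c\,\|F\|_\infty\,\varrho(Y),\qquad n\le s+1,\quad F\in C_c^\infty .
\]
We can write $\partial_{p_j}^{s+1}=\sum_{n\le s+1}\mathcal D_j^n\circ a_n$ with smooth functions $a_n(\mu,\bp)$. Apply this to a function that equals $\e^{\I\bp\cdot\bx}$ near the compact support of $\nu$. It follows that the Fourier transform of $\nu(Y\times\cdot)$ is at most $c\varrho(Y)\jap{\bx}^{-s-1}$. Hence $\nu(Y\times\cdot)$ has a density bounded by a constant times $\varrho(Y)$. Rescaling $\varrho$ completes the proof.
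\end{proof}

\begin{lem}\label{lem:centre}
Let $e_z$ be as in Section~\ref{sec:prop}, with $\theta$ and all $\bx_i$ of size $O(r^{0.9})$. Up to a negligible vector, $e_z$ has $K$-spectrum within $O(r^{0.6})$ of $\sum_i(q_i^0x_i^1-\theta q_i^1)$.
\end{lem}

\begin{proof}
Group the entries by the coordinate $x^1$, so that each group has width $O(r^{0.55})$ and different groups are at least $10r^{0.55}$ apart. Let $A_\alpha$ be the product of the $b_\zeta^*$ in the group $\alpha$. Let $\kappa_\alpha$ be the corresponding part of the sum in the statement. Up to negligible errors, $e_z=\prod_\alpha A_\alpha\Omega$, and each $A_\alpha$ lies in a slab algebra $\cM_{b}\cap\cM'_{b'}$.

Apply Lemma~\ref{lem:slab} with $w$ a multiple of $r^{0.55}$, $\rho$ a multiple of $r^{-1/2}$, and $\eta=1/20$. It shows that, up to a negligible vector, $A_\alpha\Omega$ has $K$-spectrum within $W=r^{0.6}$ of $\kappa_\alpha$. Take $\hat g\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
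\[
\tilde A_\alpha=\int Wg(W\lambda)\,\e^{-\I\lambda\kappa_\alpha}\,\e^{\I\lambda K}A_\alpha\e^{-\I\lambda K}\diff\lambda .
\]
Then $(\tilde A_\alpha-A_\alpha)\Omega$ is negligible. Only $|\lambda|\le r^{-0.55}$ matters in the integral, and such boosts move the edges of the slabs by $O(r^{0.35})$. So operators with different $\alpha$, with or without a tilde, commute up to negligible errors. We may therefore replace the $A_\alpha$ by the $\tilde A_\alpha$ one at a time, each time commuting the factor to the vacuum.

Finally, $\tilde A_\alpha$ shifts the spectrum of $K$ by an amount in $\kappa_\alpha+[-2W,2W]$. Since $K\Omega=0$, the vector $\prod_\alpha\tilde A_\alpha\Omega$ has $K$-spectrum within $2NW$ of $\sum_\alpha\kappa_\alpha$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} W.~O. Amrein, V. Georgescu, On the characterization of bound states and scattering states in quantum mechanics, Helv. Phys. Acta 46 (1973), 635--658.
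\bibitem{AH} H. Araki, R. Haag, Collision cross sections in terms of local observables, Commun. Math. Phys. 4 (1967), 77--91.
\bibitem{Bo} H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, Commun. Math. Phys. 143 (1992), 315--332.
\bibitem{BB} H.-J. Borchers, D. Buchholz, The energy-momentum spectrum in local field theories with broken Lorentz-symmetry, Commun. Math. Phys. 97 (1985), 169--185.
\bibitem{Bu86} D. Buchholz, On particles, infraparticles, and the problem of asymptotic completeness, in: VIIIth International Congress on Mathematical Physics (Marseille, 1986), World Scientific, 1987.
\bibitem{Bu90} D. Buchholz, Harmonic analysis of local operators, Commun. Math. Phys. 129 (1990), 631--641.
\bibitem{CD} M. Combescure, F. Dunlop, Three-body asymptotic completeness for $P(\phi)_2$ models, Commun. Math. Phys. 85 (1982), 381--418.
\bibitem{DS} P. Deift, B. Simon, A time-dependent approach to the completeness of multiparticle quantum systems, Comm. Pure Appl. Math. 30 (1977), 573--583.
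\bibitem{De} J. Derezi\'nski, Asymptotic completeness of long-range $N$-body quantum systems, Ann. of Math. 138 (1993), 427--476.
\bibitem{Dy} W. Dybalski, Haag--Ruelle scattering theory in presence of massless particles, Lett. Math. Phys. 72 (2005), 27--38.
\bibitem{DG1} W. Dybalski, C. G\'erard, Towards asymptotic completeness of two-particle scattering in local relativistic QFT, Commun. Math. Phys. 326 (2014), 81--109.
\bibitem{DG2} W. Dybalski, C. G\'erard, A criterion for asymptotic completeness in local relativistic QFT, Commun. Math. Phys. 332 (2014), 1167--1202.
\bibitem{En} V. Enss, Asymptotic completeness for quantum mechanical potential scattering I, Commun. Math. Phys. 61 (1978), 285--291.
\bibitem{Fr} K. Fredenhagen, A remark on the cluster theorem, Commun. Math. Phys. 97 (1985), 461--463.
\bibitem{Gr} G.~M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Commun. Math. Phys. 132 (1990), 73--101.
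\bibitem{Ha} R. Haag, Local Quantum Physics, 2nd ed., Springer, 1996.
\bibitem{HS} R. Haag, J.~A. Swieca, When does a quantum field theory describe particles?, Commun. Math. Phys. 1 (1965), 308--320.
\bibitem{He} I. Herbst, One-particle operators and local internal symmetries, J. Math. Phys. 12 (1971), 2480--2490.
\bibitem{Kr} J. Kruse, Mourre theory and asymptotic observables in local relativistic quantum field theory, Commun. Math. Phys. 405 (2024), arXiv:2311.18680.
\bibitem{Kr2} J. Kruse, Mourre theory and spectral analysis of energy-momentum operators in relativistic quantum field theory, Lett. Math. Phys. 114 (2024).
\bibitem{Le} G. Lechner, Construction of quantum field theories with factorizing S-matrices, Commun. Math. Phys. 277 (2008), 821--860.
\bibitem{SS} I.~M. Sigal, A. Soffer, The $N$-particle scattering problem: asymptotic completeness for short-range systems, Ann. of Math. 126 (1987), 35--108.
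\bibitem{SZ} T. Spencer, F. Zirilli, Scattering states and bound states in $\lambda P(\phi)_2$, Commun. Math. Phys. 49 (1976), 1--16.
\end{thebibliography}

\end{document}
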